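\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand*{\theknown}{\Alph{known}}

\title{Preimages of iterates of $\phi$ and $\sigma$ via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $a$ be Euler's function $\phi$ or the sum-of-divisors function $\sigma$, let $a_k$ be its $k$-th iterate, and let $N_a^k(n)$ count the positive integers $m$ with $a_k(m)=n$. Akande \cite{Akande} settled a conjecture of De Koninck and K\'atai by bounding $N_a^k(n)$ for each fixed $k$. We give a short, self-contained proof of that bound, in a slightly stronger form.

The case $k=1$ is classical. Put
\[L(n)=\exp(\log n\cdot\log\log\log n/\log\log n).\]
Sharpening an estimate of Erd\H{o}s, Pomerance \cite{Pom} proved the following for $\phi$, by a method that also applies to $\sigma$.

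\begin{known}[Pomerance]\label{thm:pom}
For $a\in\{\phi,\sigma\}$, we have $N_a^1(n)\le n/L(n)^{1+o(1)}$ as $n\to\infty$.
\end{known}

Akande's proof is an induction that starts from Theorem \ref{thm:pom}. At each step, the set of preimages is divided into three parts according to numbers of prime factors. Two parts are handled by moment generating functions, and the third by a divisibility estimate of Pollack and Vandehey \cite{PV}.

We also take preimages one step at a time, but each step is a single application of H\"older's inequality. All that this requires is a bound for one moment of $N_a^1$, of order slightly greater than $1$. We obtain it in Section \ref{sec:moments} by comparing $N_a^1$ with divisor functions, and we carry out the iteration in Section \ref{sec:proof}. There is no division into cases, and we use neither Theorem \ref{thm:pom} nor any estimate for the distribution of primes.

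Apart from \cite{Akande}, the closest earlier work is Pollack's, on preimages of sparse sets under $\phi$ \cite{Popular} and on moments of the number of unordered factorizations \cite{Factor}. The link between preimages and factorizations is well known. So are the two ingredients of Lemma \ref{lem:tau}: Rankin's trick, and an inequality for powers of divisor functions that is recorded by Granville and Soundararajan \cite[\S2]{GS}.

As in \cite{Akande}, write
\[L_{k,\beta}(n)=\exp\left(\log n\cdot(\log\log\log n)^\beta/(\log\log n)^k\right).\]

\begin{theorem}\label{thm:main}
Let $a\in\{\phi,\sigma\}$, and let the integer $k\ge1$ and the real number $\beta\le k-1$ be fixed. Then, as $n\to\infty$,
\[N_a^k(n)\le\frac{n}{L_{k,\beta+1}(n)^{1+o(1)}}.\]
\end{theorem}

For $\beta<k-1$ this is \cite[Theorem 1]{Akande}. The endpoint $\beta=k-1$ is not included there. When $k=1$, the endpoint is Theorem \ref{thm:pom}.

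\medskip
\noindent\textbf{Notation and conventions.} We write $p^\nu$ for a prime power, with $\nu\ge1$, and $\omega(m)$ for the number of distinct primes dividing $m$. For real $z\ge0$, let $\tau_z$ be the multiplicative function with
\[\tau_z(p^\nu)=\frac{z(z+1)\cdots(z+\nu-1)}{\nu!}.\]
By the binomial series, $\sum_{\ell\ge1}\tau_z(\ell)\ell^{-s}=\zeta(s)^z$ for $s>1$. In particular, for an integer $r\ge0$, the value $\tau_r(\ell)$ counts the ordered $r$-tuples of positive integers with product $\ell$. Implied constants, and the meaning of ``large'', may depend on $k$.

\section{Bounds on two moments}\label{sec:moments}
Here we bound a moment of $\tau_r$ and then the same moment of $N_a^1$. Fix $k\ge1$, let $x$ be large, and set
\[t=\log\log x,\qquad \delta=\frac1{t^k},\qquad A=\frac{t}{(\log t)^2},\qquad q=1+\frac{\log A}{t}.\]
Thus $1<q<2$ and $(\log x)^{q-1}=A$. We use the norm
\[\|f\|=\bigg(\frac1x\sum_{\ell\le x}|f(\ell)|^q\bigg)^{1/q}.\]

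\begin{lemma}\label{lem:tau}
For every integer $r\ge0$, we have $\|\tau_r\|\le x^\delta(2/\delta)^{r^q}$.
\end{lemma}

\begin{proof}
For fixed $\ell$, the definition shows that $\tau_z(\ell)$ is a polynomial $\sum_i c_iz^i$ with $c_i\ge0$ and $\sum_i c_i=\tau_1(\ell)=1$. By Jensen's inequality,
\[\tau_r(\ell)^q=\Big(\sum_i c_ir^i\Big)^q\le\sum_i c_ir^{qi}=\tau_{r^q}(\ell).\]
Rankin's trick and the bound $\zeta(1+\delta)\le1+1/\delta\le2/\delta$ now give
\[\|\tau_r\|^q\le\frac1x\sum_{\ell\ge1}\tau_{r^q}(\ell)\Big(\frac x\ell\Big)^{1+\delta}=x^\delta\zeta(1+\delta)^{r^q}\le x^\delta(2/\delta)^{r^q}.\]
The right side is at least $1$, so it also bounds $\|\tau_r\|$.
\end{proof}

Next we pass from divisor functions to preimages.

\begin{lemma}\label{lem:N}
For $a\in\{\phi,\sigma\}$ and large $x$, we have $\|N_a^1\|\le x^{3\delta}$.
\end{lemma}

\begin{proof}
Since $a(p^\nu)\ge2$ for odd $p$, we have $a(m)\ge2^{\omega(m)-1}$. As $x$ is large, it follows that
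\begin{equation}\label{eq:omega}
\omega(m)+1\le2\log x\qquad\text{whenever }a(m)\le x.
\end{equation}
Also, $a(p^\nu)\ge2^{\nu-1}$, and for each $\nu$ the value $a(p^\nu)$ is strictly increasing in $p$. So for each $d\ge1$, the number of prime powers with $a(p^\nu)=d$ is at most
\[1+2\log d\le(2/\delta)(1+\delta\log d)\le(2/\delta)d^\delta.\]

Let $\ell\le x$. A solution of $a(m)=\ell$ with $\omega(m)=r$ can be written as $m=p_1^{\nu_1}\cdots p_r^{\nu_r}$ in $r!$ orders. Each order gives a factorization $\ell=d_1\cdots d_r$ with $d_i=a(p_i^{\nu_i})$. There are $\tau_r(\ell)$ possible factorizations, and each comes from at most $\prod_i\big((2/\delta)d_i^\delta\big)\le(2/\delta)^rx^\delta$ tuples of prime powers. Hence, by \eqref{eq:omega},
\[N_a^1(\ell)\le x^\delta\sum_{0\le r\le2\log x}\frac{(2/\delta)^r}{r!}\,\tau_r(\ell).\]
In this range $r^{q-1}\le2A$, so $r+r^q\le3Ar$. By the triangle inequality and Lemma \ref{lem:tau},
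\[\|N_a^1\|\le x^{2\delta}\sum_{r\ge0}\frac{(2/\delta)^{3Ar}}{r!}=x^{2\delta}\exp\left((2/\delta)^{3A}\right).\]
Finally, $(2/\delta)^{3A}=e^{O(t/\log t)}$, which for large $x$ is less than $e^t/t^k=\delta\log x$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
For large $n$, the quantity $L_{k,\beta+1}(n)$ increases with $\beta$, so we may take $\beta=k-1$. Set $x=n(\log n)^{k+1}$ and keep the notation of Section \ref{sec:moments}. Let $S_0=\{n\}$ and $S_{j+1}=a^{-1}(S_j)$, so that $N_a^k(n)=\#S_k$.

We first check that $S_0,\dots,S_k$ lie in $[1,x]$. If $a(m)\le x$, then \eqref{eq:omega} gives
\[\frac{m}{a(m)}\le\frac{m}{\phi(m)}=\prod_{p\mid m}\frac{p}{p-1}\le\prod_{i=1}^{\omega(m)}\frac{i+1}{i}=\omega(m)+1\le2\log x.\]
Since $n(2\log x)^k\le x$ for large $n$, induction shows that for $0\le j\le k$ every element of $S_j$ is at most $n(2\log x)^j\le x$.

Put $\theta=1-1/q$. For $0\le j<k$, H\"older's inequality and Lemma \ref{lem:N} give
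\begin{equation}\label{eq:step}
\frac{\#S_{j+1}}{x}=\frac1x\sum_{\ell\in S_j}N_a^1(\ell)\le\|N_a^1\|\left(\frac{\#S_j}{x}\right)^{\theta}\le x^{3\delta}\left(\frac{\#S_j}{x}\right)^{\theta}.
\end{equation}
We apply this $k$ times, starting from $\#S_0/x=x^{-1}$. As $0<\theta<1$, the result is
\[\#S_k\le x^{1-\theta^k+3k\delta}.\]
Now $\theta\sim(\log t)/t$, so $\delta=o(\theta^k)$ and $x^{\theta^k}=L_{k,k}(x)^{1+o(1)}$. Recalling that $x=n(\log n)^{k+1}$, we conclude that
\[N_a^k(n)\le\frac{x}{L_{k,k}(x)^{1+o(1)}}=\frac{n}{L_{k,k}(n)^{1+o(1)}}.\]
This proves Theorem \ref{thm:main}. \qed

\section{Remarks}
The function $a$ may change from one step of Section \ref{sec:proof} to the next. Theorem \ref{thm:main} therefore holds for any composition of $k$ functions, each equal to $\phi$ or $\sigma$. For $\beta<k-1$, this extension is noted in \cite[\S4]{Akande}.

Inequality \eqref{eq:step} uses nothing about $S_j$ except that it lies in $[1,x]$. So for fixed $\alpha\in(0,1)$, every set $S$ of at most $x^{1-\alpha}$ integers in $[1,x]$ satisfies
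\[\#a^{-1}(S)\le x^{1-\alpha\theta+3\delta}=\frac{x}{L(x)^{\alpha+o(1)}}.\]
For $a=\phi$, this recovers Pollack's upper bound in \cite{Popular}.

We do not claim that Theorem \ref{thm:main} is sharp for $k\ge2$. The heuristic in \cite[\S4]{Akande} suggests a considerably smaller maximal order for $N_\phi^k(n)$.

\end{document}
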